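\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{\partial}
\def\eps{\epsilon}
\def\II{{\mathcal I}}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\BB{{\mathcal B}}
\def\LL{{\mathcal L}}
\def\one{{\mathbf 1}}
\def\tP{\tilde P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The dispersion generalized Benjamin-Ono equation]
{A short proof of well-posedness for the dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ai and Liu proved that the dispersion generalized Benjamin-Ono equation with
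$1\le\alpha\le2$ is locally well-posed in $H^s(\R)$ for $s>\frac34(1-\alpha)$.
We give a short, self-contained proof of their theorem, including both endpoints
in $\alpha$. We freeze the low frequencies of the initial data and cut the rest
of the solution into unit frequency blocks, on each of which the linear flow is
explicit up to a small error. The blocks are then found by a single contraction.
No pseudodifferential calculus, wave packet parametrix, normal form or
linearized equation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study real-valued solutions on the line of the dispersion generalized
Benjamin-Ono equation
\begin{equation}\label{BO}
(\D_t-|D|^\alpha\D_x)\phi=\tfrac12\D_x(\phi^2),\qquad \phi(0)=\phi_0,
\end{equation}
where $D=-i\D_x$ and $1\le\alpha\le2$. This family joins the Benjamin-Ono
equation ($\alpha=1$) to the KdV equation ($\alpha=2$). It is invariant under
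\begin{equation}\label{scaling}
\phi(t,x)\mapsto\mu^\alpha\phi(\mu^{1+\alpha}t,\mu x),
\end{equation}
so the critical Sobolev index is $\frac12-\alpha$. The main obstacle at any
regularity is that very low frequencies transport the high ones. For $\alpha<2$
this rules out a direct iteration in $H^s$, as shown by
Molinet-Saut-Tzvetkov \cite{MST}.

For KdV, iteration in $X^{s,b}$ spaces gives well-posedness for $s\ge0$
(Bourgain \cite{Bo}) and for $s>-\frac34$ (Kenig-Ponce-Vega \cite{KPV}). For
Benjamin-Ono, Tao \cite{Tao} reached $H^1$ with a gauge transform, and
Ionescu-Kenig \cite{IK} reached $L^2$. Simpler proofs of the latter result are
due to Molinet-Pilod \cite{MP} and Ifrim-Tataru \cite{IT}. These two equations
are completely integrable, which has led to the sharp results \cite{KV,KLV}.

For $1<\alpha<2$, Herr \cite{Herr} obtained well-posedness for
$s>\frac34(1-\alpha)$ under the additional low frequency assumption
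$\phi_0\in\dot H^{\frac12-\frac1\alpha}$. Herr-Ionescu-Kenig-Koch \cite{HIKK}
treated arbitrary $L^2$ data. Ai-Liu \cite{AL} then removed the low frequency
assumption in Herr's whole range. Their proof combines a pseudodifferential gauge
transform, a paradifferential normal form, Strichartz estimates obtained from a
variable coefficient wave packet parametrix, and a parallel analysis of the
linearized equation.

The purpose of this article is to prove their theorem by elementary means.

\begin{theorem}\label{t:lwp}
Let $\alpha\in[1,2]$ and $s>\frac34(1-\alpha)$. Then \eqref{BO} is locally
well-posed in $H^s$. Precisely, for each $\rho>0$ there are $T>0$ and a
continuous map $\phi_0\mapsto\phi$ from the ball $\|\phi_0\|_{H^s}<\rho$ of
real-valued data to $C([-T,T];H^s)$ with the following properties.
\begin{enumerate}[a)]
\item The function $\phi$ is real, belongs to $L^2_{loc}([-T,T]\times\R)$, and
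solves \eqref{BO} in the sense of distributions.
\item If $\phi_0\in H^{s'}$ with $s'\ge s$, then $\phi\in C([-T,T];H^{s'})$. For
$s'\ge2$, it is the only real solution in this class.
\end{enumerate}
\end{theorem}

In particular, $\phi$ is the unique limit of smooth solutions, which is the
notion of solution used in \cite{AL,HIKK}.

We begin as in \cite{IK,HIKK}, by subtracting the low frequency part $b=b(x)$ of
the initial data. The remainder vanishes to positive order at frequency zero, so
that only the linear term $b\D_x$ is nonperturbative. Near a frequency $n$, this
term is removed by a unimodular factor $g_n(x)$. These factors come from
\cite{HIKK}, where they are used on blocks of width $|n|^{1/2}$ and one must
estimate multiplication by them in $X^{s,b}$ type spaces. Three choices let us
avoid that step and cover the full range of $s$ and $\alpha$.

First, our blocks have width one, so the gauge conjugates the dispersive term
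with a small $L^2$ bounded error. The cost of summing so many blocks is paid by
the resonance function.

Second, we build the solution from the blocks, instead of projecting a given
solution onto them. The gauge is then part of a unitary group $U_n(t)$, and the
unknowns lie in a space that does not depend on $b$. The nonlinear analysis uses
only bilinear $L^2$ bounds and a crude modulation bound, and both pass easily
through $g_n$. Continuity in $b$ follows by dominated convergence.

Third, we measure the unknowns in $L^2_xL^\infty_t$, together with half a time
derivative in $L^2$. This norm has a simple duality property, and it loses no
logarithm at $\alpha=1$.

Several other ingredients are borrowed. The use of resonance together with
bilinear estimates goes back to \cite{Bo,KPV}, and our weights are adapted from
Herr \cite{Herr}, with the same exponent $\frac1\alpha-\frac12$.
Lemma~\ref{l:duhamel} is modelled on the $U^2$-$V^2$ duality of \cite{KT,HHK}. At
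$\alpha=1$ our norm is analogous to the null frame norms of \cite{Tat}. Unit
frequency blocks are familiar from modulation spaces \cite{WH}. No result from
these papers is used without proof. Unlike \cite{AL}, we do rely on modulation
bounds, and we do not obtain the auxiliary estimate proved there for the
linearized equation in $H^{s-\frac12}$.

Section~\ref{s:system} replaces \eqref{BO} by a system for the blocks and
introduces the function spaces. Section~\ref{s:bilinear} contains the bilinear
and modulation estimates, which are applied to the source terms in
Section~\ref{s:source}. Theorem~\ref{t:lwp} is proved in Section~\ref{s:lwp}.

\section{Reduction to a system}\label{s:system}

This section sets up the fixed point problem. We assume until
Section~\ref{s:lwp} that $\|\phi_0\|_{H^s}\le\eps\le1$ and $T\le1$. Implicit
constants depend only on $\alpha$ and $s$.

\subsection{Notation}
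Let $\omega(\xi)=\xi|\xi|^\alpha$, so that $|D|^\alpha\D_x=i\omega(D)$, and set
\[
\sigma=s+\tfrac34(\alpha-1)>0,\qquad \delta=\min(\sigma,\tfrac14),\qquad
\theta=\tfrac1\alpha-\tfrac12\in[0,\tfrac12].
\]
Whenever a frequency $N\ge1$ has been specified, we write
\[
\kappa=N^{\alpha-1},\qquad
\lambda=\begin{cases}1,&\alpha=1,\\ \log^2(2+N),&\alpha>1.\end{cases}
\]
Thus $\lambda\lesssim_a\kappa^a$ for every $a>0$. The \emph{spectrum} of a
function is the support of its Fourier transform in $x$, and $\check q$ is the
convolution kernel of $q(D)$. From the kernel of a commutator we have
\begin{equation}\label{comm}
\|[q(D),g]\|_{L^2\to L^2}\le\|g'\|_{L^\infty}\|x\check q\|_{L^1},\qquad
\|[q(D),g]\|_{L^2\to L^\infty}\le\|g'\|_{L^\infty}\|x\check q\|_{L^2}.
\end{equation}

Our frequency indices $k,m,n$ range over
\[
\II=(\Z\setminus\{0\})\cup\{\pm2^{-j}:j\ge1\}.
\]
Choose smooth real $p_n$, supported between the two neighbors of $n$ in $\II$,
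with
\[
\sum_np_n^2=1\ \text{ on }\R\setminus\{0\},\qquad p_{-n}(\xi)=p_n(-\xi),\qquad
|p_n^{(j)}|\lesssim_j\min(1,|n|)^{-j},
\]
and let $P_n=p_n(D)$. On $\supp p_n$ we have $|\xi|\approx|n|$ and
$|\xi-n|\le1$. The kernels of $P_n$ and $|n|^{-1}\D_xP_n$ are bounded in $L^1$,
and $\|P_n\|_{L^1\to L^2}\lesssim|n|^{1/2}$. Fix also an even smooth
$\chi:\R\to[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$, and let
$\tP_n=\chi(D-n)$.

\subsection{The block flows}
The frozen part of the data is
\[
b=\sum_{|n|<1}P_n^2\phi_0 .
\]
It is real, has spectrum in $[-1,1]$, and satisfies
$\|b\|_{L^2\cap L^\infty}\lesssim\eps$. For $v=\phi-b$, the equation becomes
\begin{equation}\label{v-eq}
\D_tv=\LL v+F_0+\tfrac12\D_x(v^2),
\end{equation}
where $\LL v=i\omega(D)v+\D_x(bv)$ and $F_0=i\omega(D)b+\frac12\D_x(b^2)$.

For $|n|\ge10$, define
\[
c_n=\omega'(n),\qquad \ell_n(\xi)=\omega(n)+c_n(\xi-n),\qquad
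g_n(x)=\exp\Big(i\frac n{c_n}\int_0^xb\,dy\Big),
\]
and
\[
q_n(\xi)=\chi\big(\tfrac{\xi-n}2\big)(\omega-\ell_n)(\xi)\quad\text{if }\alpha>1,
\qquad q_n=0\quad\text{if }\alpha=1.
\]
For $|n|<10$, let $c_n=\ell_n=q_n=0$ and $g_n=1$. In all cases put
$\omega_n=\ell_n+q_n$. Taylor's formula gives
\begin{equation}\label{taylor}
\sup_{|\xi-n|\le6}|\omega-\ell_n|+\|q_n\|_{L^\infty}
+\|\omega_n'-\omega'(n)\|_{L^\infty}+\|x\check q_n\|_{L^1}
\lesssim\jb n^{\alpha-1},
\end{equation}
and we also have $\|g_n'\|_{L^\infty}\lesssim\eps\jb n^{1-\alpha}$. The flow on
the $n$th block is the unitary group
\[
U_n(t)=\bar g_ne^{it\omega_n(D)}g_n .
\]
Its generator $A_n$ vanishes for $|n|<10$. For $|n|\ge10$ we have
$\bar g_n\ell_n(D)g_n=\ell_n(D)+nb$, and hence
\begin{equation}\label{generator}
A_n=i\omega_n(D)+inb+K_n,\qquad K_n=i\bar g_n[q_n(D),g_n],\qquad
\|K_n\|_{L^2\to L^2}\lesssim\eps,
\end{equation}
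by \eqref{comm} and \eqref{taylor}.

The error in this approximation is $R_n=\LL P_n-P_nA_n$. Its range consists of
functions with spectrum in $[n-2,n+2]$. For $|n|\ge10$ we split it as
\[
R_n=R_n'+in[b,P_n],\qquad
R_n'f=i(\omega-\omega_n)(D)P_nf+(\D_x-in)(bP_nf)-P_nK_nf,
\]
and for $|n|<10$ we let $R_n'=R_n=\LL P_n$. Then
\begin{equation}\label{Rbound}
\|P_kR_n'\|_{L^2\to L^2}\lesssim\min(1,|k|)^{3/2},\qquad
\|P_kF_0\|_{L^2}\lesssim|k|^{3/2}\|b\|_{L^2},
\end{equation}
and $P_kF_0=0$ for $|k|>3$. Indeed, for $|n|\ge10$ the difference
$\omega-\omega_n$ vanishes on $\supp p_n$ if $\alpha>1$, and equals
$\pm(\xi-n)^2$ there if $\alpha=1$. For $|n|<10$, and for $F_0$, use
$\|P_k\D_x(bf)\|_{L^2}\lesssim|k|^{3/2}\|bf\|_{L^1}$.

\subsection{The system}
For $z=z(t,x)$, we write $U_nz$ for the function $t\mapsto U_n(t)z(t)$. We look
for $v$ in the form
\begin{equation}\label{ansatz}
v=\sum_nv_n,\qquad v_n=P_nU_nz_n,
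\end{equation}
where
\begin{equation}\label{system}
\D_tz_k=U_k^{-1}P_kF,\qquad F=F_0+\sum_nR_nU_nz_n+\tfrac12\D_x(v^2).
\end{equation}
The initial values are $z_k^0=P_k\phi_0$ for $|k|\ge1$ and $z_k^0=0$ for
$|k|<1$, so that $v(0)=\phi_0-b$. The system implies
\begin{equation}\label{vk-eq}
\D_tv_k=\LL v_k-R_kU_kz_k+P_k^2F,
\end{equation}
and summing over $k$ gives \eqref{v-eq} whenever the sums converge.

\subsection{Function spaces}
Let $\Delta_hz(t,x)=z(t+h,x)-z(t,x)$. For functions supported in $|t|\le2$, set
\begin{align*}
\|z\|_Z&=\|z\|_{L^2_xL^\infty_t}+\sup_{h>0}h^{-1/2}\|\Delta_hz\|_{L^2},\\
\|z\|_{Z_n}&=w_n(0)\|z\|_{L^2_xL^\infty_t}
+\sup_{h>0}w_n(1/h)h^{-1/2}\|\Delta_hz\|_{L^2},
\end{align*}
with the weights
\[
w_n(\Lambda)=\begin{cases}
|n|^s(1+\Lambda|n|^{-1-\alpha})^\theta,&|n|\ge1,\\
|n|^{-2\theta-\delta}(1+\Lambda|n|)^\theta,&|n|<1.
\end{cases}
\]
The function $w_n(\Lambda)$ is nondecreasing, $\Lambda^{-1/2}w_n(\Lambda)$ is
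nonincreasing, and $w_n(1)\approx w_n(0)$. In particular
$w_n(0)\|z\|_Z\le\|z\|_{Z_n}$.

Fix a real $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, let $I=[-T,T]$,
and define
\[
\DD f(t)=\eta(t)\int_0^t\one_I(t')f(t')\,dt',\qquad
\|f\|_*=\sup_{\|\zeta\|_Z\le1}\Big|\iint f\bar\zeta\,dxdt\Big|.
\]

\begin{lemma}\label{l:duhamel}
For $f_0\in L^2(\R)$ we have $\|\eta f_0\|_{Z_n}\lesssim w_n(0)\|f_0\|_{L^2}$.
For $f\in L^2(\R^2)$ and any $\Lambda\ge1$,
\begin{align}
\|\DD f\|_{Z_n}&\lesssim
w_n(\Lambda)\big(\|f\|_*+\Lambda^{-1/2}\|f\|_{L^2}\big),\label{duh1}\\
\|\DD f\|_{Z_n}&\lesssim w_n(0)\|f\|_{L^2(I\times\R)}.\label{duh2}
\end{align}
\end{lemma}

\begin{proof}
Since $\|\Delta_h\eta\|_{L^2}\lesssim\min(h,1)$, we have
$w_n(1/h)h^{-1/2}\|\Delta_h\eta\|_{L^2}\lesssim w_n(1)$. This proves the first
claim. With $G=\int_0^t\one_If$, it also reduces \eqref{duh1} to
\begin{equation}\label{duh3}
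\|G\|_{L^2_xL^\infty_t}\lesssim\|f\|_*,\qquad
\|\Delta_hG\|_{L^2}\lesssim\min\big(h^{1/2}\|f\|_*,\,h\|f\|_{L^2}\big),
\end{equation}
where the first entry of the minimum is used for $h\ge1/\Lambda$ and the second
for $h<1/\Lambda$.

For the first bound in \eqref{duh3}, choose a measurable $t(x)\in I$ maximizing
$|G(\cdot,x)|$. Test $f$ against the function $\zeta$ which equals $a(x)$ for $t$
between $0$ and $t(x)$, and vanishes otherwise. It satisfies
$\|\zeta\|_Z\lesssim\|a\|_{L^2}$.

Next, $\Delta_hG=\int_t^{t+h}\one_If$ has norm at most $h\|f\|_{L^2}$. Its
pairing with a unit vector $a\in L^2(\R^2)$ is $h^{1/2}\iint f\one_I\bar\zeta$,
where $\zeta=h^{-1/2}\int_{t-h}^ta$. The Cauchy-Schwarz and Young inequalities
give
\[
\|\zeta\|_{L^2_xL^\infty_t}\le1,\qquad
\|\Delta_{h'}\zeta\|_{L^2}\le2h^{-1/2}\min(h,h')\le2\sqrt{h'} .
\]
Hence $\|\one_I\zeta\|_Z\lesssim1$, which proves \eqref{duh3}. Finally,
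\eqref{duh2} is \eqref{duh1} for $\one_If$ with $\Lambda=1$.
\end{proof}

\section{Bilinear and modulation estimates}\label{s:bilinear}

Here we prove the two properties of the flows $U_n$ on which the rest of the
argument depends. It is convenient to allow translations. We call $u$ an
\emph{$n$-wave} with \emph{profile} $z$ if
\[
u=\nu*(\tP_nU_nz),\qquad \|z\|_Z\lesssim1,
\]
where $\nu$ is a complex measure on $\R^2$ of total variation $O(1)$. Waves are
bounded in $L^2$, $L^\infty_tL^2_x$ and $L^\infty$. The conjugate of an $n$-wave
is a $(-n)$-wave. If $\|z\|_Z\lesssim1$, then $P_nU_nz$ and
$|n|^{-1}\D_xP_nU_nz$ are $n$-waves.

We also use the shifts along the $n$th characteristic,
\[
S_h^nu(t,x)=e^{-ih\ell_n(D)}u(t+h,x)=e^{-ih\ell_n(0)}u(t+h,x-c_nh).
\]
The symbol of $S_h^n$ is $e^{ih(\tau-\ell_n(\xi))}$, where $\tau$ is the time
frequency. Averaging $\|S_h^nu-u\|_{L^2}^2$ over $0<h\le1/\Lambda$ and using
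Plancherel's theorem, we find
\begin{equation}\label{tail}
\|\one_{|\tau-\ell_n(\xi)|\ge\Lambda}\hat u\|_{L^2}
\lesssim\sup_{0<h\le1/\Lambda}\|S_h^nu-u\|_{L^2}.
\end{equation}
In the same way, $\|\one_{|\tau|\ge\Lambda}\hat z\|_{L^2}\lesssim\Lambda^{-1/2}\|z\|_Z$.

\subsection{Bilinear estimates}

\begin{proposition}\label{p:bilinear}
There is a constant $C_0\ge6$ with the following property. Let $u$ be an
$n$-wave with profile $z$, and let $u'$ be an $m$-wave. Put
$N=\max(1,|n|,|m|)$ and $d=\big||n|-|m|\big|$.
\begin{enumerate}[a)]
\item If $d\ge C_0$, then $\|uu'\|_{L^2}\lesssim\lambda(\kappa d)^{-1/2}$.
\item If $|n+m|\le C_0$, then
$\|P_k(uu')\|_{L^2}\lesssim\lambda\min\big(|k|^{1/2},(\kappa|k|)^{-1/2}\big)$.
\item If $d\le C_0$, then $\|uu'\|_{L^2}\lesssim\lambda\kappa^{-1/4}$.
\item If $a=a(x)$ has spectrum in $[-1,1]$, then, with $N=\max(1,|n|)$,
\[
\|au\|_{L^2}+\|aU_nz\|_{L^2}\lesssim\lambda N^{-\alpha/2}\|a\|_{L^2}.
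\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Minkowski's inequality and translation invariance, it suffices to prove a)
for $u=U_nz$, and b) for $u=\tP_nU_nz$. Then $uu'$ is supported in $|t|\le2$.

In a), we have $|\omega'(n)-\omega'(m)|\ge\kappa d$. If $C_0$ is large,
\eqref{taylor} therefore gives
\begin{equation}\label{transversal}
|\omega_n'(\xi)-\omega_m'(\xi')|\gtrsim\kappa d\qquad\text{for all }\xi,\xi'\in\R.
\end{equation}
In b), only $|k|\lesssim1$ contribute, and the bound $|k|^{1/2}$ follows from
$\|uu'\|_{L^2_tL^1_x}\lesssim1$. So in b) we may assume that $\alpha>1$, that
$N$ is large, and that $\kappa|k|\ge1$.

\emph{The case $\alpha=1$.} Here $|U_nz|(t,x)=|z(t,x+c_nt)|$. Thus
$|u|\le H(x+c_nt)$ and $|u'|\le H'(x+c_mt)$, with $H$ and $H'$ bounded in
$L^2(\R)$. A linear change of variables and \eqref{transversal} give a).

\emph{The case $\alpha>1$.} Split each profile as $z=z^\flat+z^\sharp$, where
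$z^\flat$ contains the time frequencies $|\tau|\le N^2$. By the bound after
\eqref{tail} and a dyadic decomposition in $\tau$,
\[
\|z^\sharp\|_{L^2}\lesssim N^{-1},\qquad
\int_{|\tau|\le N^2}\|\hat z(\tau)\|_{L^2}\,d\tau\lesssim\log(2+N).
\]
Split $u$ and $u'$ accordingly. By Bernstein's inequality for the second factor,
\[
\|uu'-u^\flat u'^\flat\|_{L^2}\le
\|u\|_{L^\infty_tL^2_x}\|u'^\sharp\|_{L^2_tL^\infty_x}
+\|u^\sharp\|_{L^2}\|u'^\flat\|_{L^\infty}\lesssim\lambda N^{-1}.
\]
This is acceptable in both a) and b). By Fourier inversion in time, it remains
to prove a) and b) on $|t|\le2$, without the factor $\lambda$, when the profiles
are replaced by time independent unit vectors $f,f'\in L^2(\R)$. A time
translation now only changes $f'$, so we need only allow for a space translation
of the second factor.

We use the classical bound
\begin{equation}\label{free}
\big\|\Pi\big(e^{it\varphi_1(D)}f_1\cdot e^{it\varphi_2(D)}f_2\big)\big\|_{L^2(\R^2)}
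\lesssim A^{-1/2}\|f_1\|_{L^2}\|f_2\|_{L^2},
\end{equation}
where $\Pi$ is the identity or $P_k$, and the $\varphi_j$ are real and $C^1$. It
holds if each $\hat f_j$ is supported in an interval $J_j$, and
$|\varphi_1'(\xi)-\varphi_2'(\xi')|\ge A$ whenever $(\xi,\xi')\in J_1\times J_2$
and $\xi+\xi'$ lies in the support of the symbol of $\Pi$. To see this, fix
$\xi+\xi'$, change variables from $\xi$ to $\varphi_1(\xi)+\varphi_2(\xi')$,
which is monotone, and apply Plancherel's theorem.

Since $|U_n(t)f|=|e^{it\omega_n(D)}g_nf|$ and $\tP_m$ is an average of
translations, a) follows from \eqref{free} and \eqref{transversal}.

For b), we have $\omega_n=\omega$ on $[n-3,n+3]$. Hence by \eqref{comm},
\[
\tP_nU_n(t)f=\bar g_n\,e^{it\omega(D)}\tP_ng_nf
+O_{L^\infty_t(L^2\cap L^\infty)}(\kappa^{-1}),
\]
and similarly for $m$. The product is thus
$G\psi+O_{L^\infty_tL^2_x}(\kappa^{-1})$, where $G=G(x)$ satisfies $|G|=1$ and
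$|G'|\lesssim\kappa^{-1}$, and $\psi$ is a product of two free solutions. Their
frequencies have size $\approx N$ and opposite signs, so
$|\omega'(\xi)-\omega'(\xi')|\approx\kappa|\xi+\xi'|$. Now \eqref{free} gives
$\|P_k\psi\|_{L^2}\lesssim(\kappa|k|)^{-1/2}$, while \eqref{comm} gives
$\|[P_k,G]\psi\|_{L^\infty_tL^2_x}\lesssim(\kappa|k|)^{-1}$. This proves b).

Applying b) to $u\bar u$ for an $n$-wave $u$, we obtain
\[
\|u\|_{L^4}^4=\sum_{|k|\lesssim1}\|P_k(u\bar u)\|_{L^2}^2
\lesssim\lambda^2\sum_{|k|\lesssim1}\min\big(|k|,(\kappa|k|)^{-1}\big)
\lesssim\lambda^2\kappa^{-1/2},
\]
so c) follows from H\"older's inequality.

Finally, d) is Bernstein's inequality if $|n|\le C_0+1$. Otherwise normalize
$\|a\|_{L^2}=1$, and apply a) to $U_nz$ and the $1$-wave $\one_{[-2,2]}(t)a(x)$.
The bound for $au$ follows by translating $a$.
\end{proof}

\subsection{Modulation estimates}
The next bound is much weaker than the one for the constant coefficient flow,
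but it is enough for our purposes.

\begin{lemma}\label{l:mod}
If $u$ is an $n$-wave with profile $z$, then
\[
\|S_h^nu-u\|_{L^2}\lesssim\|\Delta_hz\|_{L^2}+|h||n|^{\alpha/2}.
\]
The last term can be omitted when $|n|<10$.
\end{lemma}

\begin{proof}
Since $S_h^n$ commutes with translations, we may take $u=U_nz$. For $|n|<10$ we
then have $S_h^nu-u=\Delta_hz$. Let $N=|n|\ge10$ and write $u=\bar g_n\psi$, where
$\psi=e^{it\omega_n(D)}g_nz$. Then
\[
S_h^nu-u=\bar g_n(x-c_nh)(S_h^n\psi-\psi)+\big(\bar g_n(x-c_nh)-\bar g_n(x)\big)\psi.
\]
We have $S_h^n\psi=e^{it\omega_n(D)}e^{ihq_n(D)}g_nz(t+h)$. By \eqref{taylor},
the first term therefore has norm $\lesssim\|\Delta_hz\|_{L^2}+|h|\kappa$. The
second is bounded pointwise by
\[
N|h|\int_0^1|b(x-yc_nh)|\,dy\;|U_nz|,
\]
so its norm is $\lesssim|h|\lambda N^{1-\alpha/2}$ by
Proposition~\ref{p:bilinear}\,d). Both $\kappa$ and
$\lambda N^{1-\alpha/2}=\lambda\kappa^{-1}N^{\alpha/2}$ are $O(N^{\alpha/2})$.
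\end{proof}

\section{Bounds on the source terms}\label{s:source}

We now estimate the linear and quadratic terms in the integral form of
\eqref{system},
\[
\EE_{kn}z=\DD\big(U_k^{-1}P_kR_nU_nz\big),\qquad
\BB_{knm}(z,z')=\DD\big(U_k^{-1}P_k\D_x(P_nU_nz\cdot P_mU_mz')\big).
\]
These vanish unless $|k-n|\le3$ and $|k-n-m|\le3$, respectively.

\begin{proposition}\label{p:source}
There are nonnegative kernels $E$ and $B$, independent of $\phi_0$ in the ball
$\|\phi_0\|_{H^s}\le\eps$, such that
\[
\|\EE_{kn}z\|_{Z_k}\le E(k,n)\|z\|_{Z_n},\qquad
\|\BB_{knm}(z,z')\|_{Z_k}\le B(k,n,m)\|z\|_{Z_n}\|z'\|_{Z_m},
\]
and
\begin{enumerate}[a)]
\item $E$ is bounded on $\ell^2(\II)$, with norm $O(\eps+T^{1/2})$;
\item $B$ is bounded from $\ell^2(\II)\times\ell^2(\II)$ to $\ell^2(\II)$, with
norm $O(1)$.
\end{enumerate}
\end{proposition}

In the proof we normalize $\|z\|_{Z_n}=w_n(0)$ and $\|z'\|_{Z_m}=w_m(0)$, so
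that $z$ and $z'$ are profiles. We denote by $\zeta$ a test function with
$\|\zeta\|_Z\le1$.

\subsection{The linear terms}
By \eqref{Rbound} and \eqref{duh2}, the contribution of $R_n'$ to $E(k,n)$ is at
most a constant times
\[
T^{1/2}\frac{w_k(0)}{w_n(0)}\min(1,|k|)^{3/2}
\lesssim T^{1/2}\min(1,|k|)^\delta\min(1,|n|)^\delta .
\]
On $|k-n|\le3$, this kernel satisfies a) by Schur's test.

It remains to treat the commutator, for $N=|n|\ge10$. Since $b$ has spectrum in
$[-1,1]$, we have $[b,P_n]=[b,P_n]\tP_n$. So the function to be integrated is
$f=inU_k^{-1}P_k[b,P_n]u$, with the $n$-wave $u=\tP_nU_nz$. Let $u'$ be the
$(-k)$-wave $\overline{P_kU_k\zeta}$, and let $u_y(t,x)=u(t,x-y)$. Then
\[
\iint f\bar\zeta=in\int\check p_n(y)J(y)\,dy,\qquad
J(y)=\iint\big(b(x)-b(x-y)\big)u_yu'\,dxdt .
\]
Because $b$ does not depend on time, a shift in space can be replaced by a shift
along the characteristic. Precisely, with $h=-y/c_n$,
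\[
J(y)=\iint b\,\big(u_yu'-S_h^nu_y\cdot S_h^{-n}u'\big)\,dxdt,
\]
since the constant phases in $S_h^n$ and $S_h^{-n}$ cancel. By \eqref{taylor},
$\ell_{-n}-\ell_{-k}=O(\kappa)$ on the spectrum of $u'$. Lemma~\ref{l:mod}
therefore gives
\[
\|S_h^nu_y-u_y\|_{L^2}+\|S_h^{-n}u'-u'\|_{L^2}
\lesssim|h|^{1/2}+|h|N^{\alpha/2}\lesssim\jb yN^{-\alpha/2}.
\]
Proposition~\ref{p:bilinear}\,d) bounds $bu'$ and $bS_h^nu_y$ in $L^2$ by
$\eps\lambda N^{-\alpha/2}$. Hence $|J(y)|\lesssim\eps\lambda\jb yN^{-\alpha}$,
and $\|f\|_*\lesssim\eps\lambda\kappa^{-1}\lesssim\eps$. Trivially
$\|f\|_{L^2}\lesssim\eps N$. We apply \eqref{duh1} with $\Lambda=N^2$, for which
$w_k(\Lambda)\approx w_n(0)$. The contribution to $E(k,n)$ is $O(\eps)$, and a)
is proved.

\subsection{The quadratic terms}
Put $(n_1,n_2,n_3)=(n,m,-k)$, so that $|n_1+n_2+n_3|\le3$. Let $M$ and $N$ be the
smallest and the largest of the $|n_j|$. Define
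\[
u_1=P_nU_nz,\quad u_2=P_mU_mz',\quad u_3=|k|^{-1}\overline{\D_xP_kU_k\zeta},
\qquad f=U_k^{-1}P_k\D_x(u_1u_2).
\]
Each $u_j$ is an $n_j$-wave with spectrum in $\supp p_{n_j}$, and
$|\iint f\bar\zeta|=|k||\iint u_1u_2u_3|$.

We fix a large constant $C_1$, specified below, and then $N_0\ge4C_0+12$ with
$C_1N_0^{-\alpha/2}<1$. If $N>N_0$ and $M\le N/4$, we call the interaction
\emph{unbalanced}. In that case one index is \emph{low}, and the other two have
opposite signs and size at least $N/2$. The low index is either an \emph{input}
($n$ or $m$) or the \emph{output} ($k$). We will prove that
\begin{equation}\label{Bbound}
B(k,n,m)\lesssim\begin{cases}
|knm|^\delta,&N\le N_0,\\
\lambda N^{-\sigma}\sum_{i<l}\jb{n_i-n_l}^{-1/2},&N>N_0,\ M>N/4,\\
M^{-1/2-\delta/2},&\text{unbalanced, }M\ge1,\\
M^{\delta/2},&\text{unbalanced, }M<1.
\end{cases}
\end{equation}

This implies b). In the first region $B$ is square summable. Split the others
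according to which index is largest, and fix that index. The sum of $B^2$ over
the remaining two is then $O(1)$. Indeed, the pair is determined up to $O(1)$
choices by any one difference $n_i-n_l$ in the second region, and by the low
index in the last two. Conversely, the pair determines the largest index up to
$O(1)$ choices. Applying the Cauchy-Schwarz inequality first in the pair and
then in the largest index, we obtain
\[
\sum_{k,n,m}B(k,n,m)|a_ka'_na''_m|\lesssim\|a\|_{\ell^2}\|a'\|_{\ell^2}\|a''\|_{\ell^2}.
\]

\subsubsection*{Step 1: Bounded frequencies and resonant interactions}
Here \eqref{duh2} suffices. It gives
\[
B\lesssim\frac{w_k(0)}{w_n(0)w_m(0)}\sup\|f\|_{L^2},
\]
where the supremum is over normalized $z,z'$ and admissible $b$. We always have
$\|f\|_{L^2}\lesssim|k|^{3/2}$. Since $\frac32-2\theta-\delta\ge\delta$, this
proves \eqref{Bbound} for $N\le N_0$.

Suppose that $N>N_0$ and $M<C_1N^{-\alpha/2}$, so that the interaction is
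unbalanced and $M<1$. Recall that $\alpha\theta=1-\frac\alpha2$. If the low index
is an input, Proposition~\ref{p:bilinear}\,a) yields
$\|f\|_{L^2}\lesssim\lambda N^{1-\alpha/2}$, and so
\[
B\lesssim\lambda N^{1-\alpha/2}M^{2\theta+\delta}\lesssim\lambda M^\delta
\lesssim M^{\delta/2}.
\]
If it is the output, then
\[
B\lesssim M^\delta M^{\frac32-2\theta-2\delta}N^{-2s}
\lesssim M^\delta N^{\frac\alpha4-\frac12+\alpha\delta-2\sigma}\le M^\delta .
\]

\subsubsection*{Step 2: The resonance function}
From now on $N>N_0$ and $M\ge C_1N^{-\alpha/2}$. Let $\Lambda=MN^\alpha\ge1$. For
$0<a\le a'$, convexity gives
\[
\omega(a+a')-\omega(a)-\omega(a')\ge\alpha a(a')^\alpha.
\]
Hence $|\sum\omega(\xi_j)|\gtrsim\Lambda$ whenever $\xi_j\in\supp p_{n_j}$ and
$\sum\xi_j=0$. Since $\Lambda/\kappa=MN\ge C_1$, it follows from \eqref{taylor}
that $|\sum\ell_{n_j}(\xi_j)|\gtrsim\Lambda$ as well, provided $C_1$ is large.

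Let $Q_j$ be the multiplier with symbol
$\chi\big((\tau-\ell_{n_j}(\xi))/(c\Lambda)\big)$, where $c>0$ is a small
constant. Then
\[
\iint Q_1u_1\cdot Q_2u_2\cdot Q_3u_3=0.
\]
Moreover $Q_j$ is an average of the shifts $S_h^{n_j}$, so $Q_ju_j$ is again an
$n_j$-wave. Let $\beta_j$ be an $L^2$ bound for the product of any two waves with
the other two indices, after projection to the frequencies $-\supp p_{n_j}$. Let
$\mu_j$ be a bound for $\|(1-Q_j)u_j\|_{L^2}$, with $\mu_3\ge\Lambda^{-1/2}$.
Replacing $u_j$ by $Q_ju_j$ one factor at a time, we find
$\|f\|_*\lesssim|k|\sum\mu_j\beta_j$. Also $\|f\|_{L^2}\lesssim|k|\beta_3$.
Therefore \eqref{duh1} gives
\begin{equation}\label{master}
B\lesssim\frac{|k|\,w_k(\Lambda)}{w_n(0)w_m(0)}\sum_{j=1}^3\mu_j\beta_j .
\end{equation}
For an index of size $\approx N$ we have
$w_{n_j}(\Lambda)\approx w_{n_j}(0)\approx N^s$. By \eqref{tail} and
Lemma~\ref{l:mod}, for such an index we may take
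\begin{equation}\label{muhigh}
\mu_j\approx\Lambda^{-1/2}+\Lambda^{-1}N^{\alpha/2}
=N^{-\alpha/2}\big(M^{-1/2}+M^{-1}\big).
\end{equation}

\subsubsection*{Step 3: Balanced interactions}
Let $M>N/4$. For any pair of indices, $d=\big||n_i|-|n_l|\big|$ equals
$|n_i-n_l|$ if their signs agree, and $d\ge M-3\gtrsim N$ otherwise. Parts a) and
c) of Proposition~\ref{p:bilinear} thus give
\[
\beta_j\lesssim\lambda\kappa^{-1/4}\jb{n_i-n_l}^{-1/2},\qquad\{i,j,l\}=\{1,2,3\}.
\]
Now \eqref{Bbound} follows from \eqref{master} and \eqref{muhigh}, because
$N^{1-s}N^{-(1+\alpha)/2}\kappa^{-1/4}=N^{-\sigma}$.

\subsubsection*{Step 4: Unbalanced interactions}
Since $M^2N^\alpha\gtrsim1$, the definition of the weights gives
\begin{equation}\label{W}
w_M(\Lambda)\approx N^{1-\alpha/2}W,\qquad
W=\begin{cases}M^{\sigma-\frac12-\frac{\alpha-1}4},&M\ge1,\\
M^{-\delta},&M<1,\end{cases}
\end{equation}
and
\[
\gamma_0:=\frac{w_M(0)}{w_M(\Lambda)}\approx
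\begin{cases}(M/N)^{1-\alpha/2},&M\ge1,\\
M^{-2\theta}N^{\alpha/2-1},&M<1.\end{cases}
\]
Let $\gamma=\gamma_0$ if the low index is an input, and $\gamma=1\ge\gamma_0$ if
it is the output.

Suppose first that $n_j$ is the low index. Its profile satisfies
$\|\Delta_h\,\cdot\,\|_{L^2}\lesssim\gamma\Lambda^{-1/2}$ for
$0<h\le(c\Lambda)^{-1}$. The extra term in Lemma~\ref{l:mod} occurs only for
$M\ge10$, and then
\[
\Lambda^{-1}M^{\alpha/2}\le\Lambda^{-1/2}(M/N)^{\alpha/2}\lesssim\gamma_0\Lambda^{-1/2}.
\]
So we may take $\mu_j\approx\gamma\Lambda^{-1/2}$. The two high indices satisfy
$d=|n_i+n_l|$ and $|d-M|\le3$. Using Proposition~\ref{p:bilinear}\,a) if
$d\ge C_0$, and b) otherwise, we get
$\beta_j\lesssim\lambda\min(M^{1/2},(\kappa M)^{-1/2})$. Thus
\begin{equation}\label{mubeta}
\mu_j\beta_j\lesssim\lambda\gamma N^{-\alpha/2}\min\big(1,M^{-1}\kappa^{-1/2}\big).
\end{equation}

The same bound holds if $n_j$ is a high index. Indeed,
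$\beta_j\lesssim\lambda N^{-\alpha/2}$ by Proposition~\ref{p:bilinear}\,a), and
\eqref{muhigh} gives
\[
\begin{aligned}
\mu_j&\approx\gamma_0M^{-1}\kappa^{-1/2}(M/N)^{(\alpha-1)/2}
\le\gamma_0M^{-1}\kappa^{-1/2}&&\text{if }M\ge1,\\
\mu_j&\approx\gamma_0M^{2\theta-1}\kappa^{-1}
\lesssim\gamma_0\min(1,M^{-1}\kappa^{-1})&&\text{if }M<1.
\end{aligned}
\]
In the second line we used $M^{2\theta-1}\lesssim N^{\alpha(1-2\theta)/2}=\kappa$.

Substituting \eqref{W} and \eqref{mubeta} into \eqref{master}, we arrive at
\[
B\lesssim\begin{cases}
\lambda W^{-1}\min\big(1,M^{-1}\kappa^{-1/2}\big)&\text{for a low input},\\
\lambda WN^{-2\sigma}&\text{for a low output}.
\end{cases}
\]
If $M\ge1$, these are at most $\lambda\kappa^{-1/4}M^{-1/2-\sigma}$ and
$\lambda N^{-\sigma}M^{-1/2}$, respectively. If $M<1$, they are at most
$\lambda\kappa^{-\delta/4}M^{\delta/2}$ and $\lambda N^{-\delta/2}M^{\delta/2}$,
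where for the latter we use $M\ge N^{-1}$. This proves \eqref{Bbound}, and
completes the proof of Proposition~\ref{p:source}.\qed

\section{Local well-posedness}\label{s:lwp}

We now prove Theorem~\ref{t:lwp}. For $\mu\le1$, the scaling \eqref{scaling}
multiplies the $H^s$ norm of the data by at most
$\mu^{\alpha-\frac12+\min(s,0)}\le\mu^{1/2}$. It therefore suffices to treat the
ball $\|\phi_0\|_{H^s}<\eps$ on $I=[-T,T]$, for small fixed $\eps$ and $T$.

\subsection{The contraction}
For $0\le r\le3$, let $X^r$ be the real Banach space of sequences $z=(z_n)$ with
$z_n\in Z_n\cap C_tL^2_x$, $z_{-n}=\bar z_n$, and
\[
\|z\|_{X^r}^2=\sum_n\jb n^{2r}\|z_n\|_{Z_n}^2<\infty.
\]
Write $X=X^0$. The integral form of \eqref{system} is $z=\Gamma z$, where
\[
(\Gamma z)_k=\eta z_k^0+\DD(P_kF_0)+\sum_n\EE_{kn}z_n
+\tfrac12\sum_{n,m}\BB_{knm}(z_n,z_m).
\]
Here we used that $U_k$ is the identity whenever $P_kF_0\neq0$. Complex
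conjugation exchanges $P_n,U_n,R_n$ with $P_{-n},U_{-n},R_{-n}$, so $\Gamma$
preserves the condition $z_{-n}=\bar z_n$.

By Proposition~\ref{p:source}, the sums converge absolutely in $Z_k$. We have
$\jb k\lesssim\jb n$ in the first sum and $\jb k\lesssim\jb n+\jb m$ in the
second. Together with Lemma~\ref{l:duhamel} and \eqref{Rbound}, this gives
\begin{align*}
\|\Gamma z\|_{X^r}&\le C\|\phi_0\|_{H^{s+r}}
+C\big(\eps+T^{1/2}+\|z\|_X\big)\|z\|_{X^r},\\
\|\Gamma z-\Gamma z'\|_X&\le
C\big(\eps+T^{1/2}+\|z\|_X+\|z'\|_X\big)\|z-z'\|_X .
\end{align*}
For small $\eps$ and $T$, the map $\Gamma$ is thus a contraction with constant
$\frac12$ on the ball $\|z\|_X\le2C\eps$. Let $z$ be its fixed point. If
$\phi_0\in H^{s+r}$, the iterates starting from $0$ stay bounded in $X^r$, and so
$z\in X^r$.

Define $\phi=b+v$ by \eqref{ansatz}. This function is real, and
$\phi(0)=\phi_0$. The supports of the $p_n$ have bounded overlap and
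$\jb n^s\lesssim w_n(0)$, so the series \eqref{ansatz} converges in
$C(I;H^{s+r})$, with $\|v\|_{C(I;H^{s+r})}\lesssim\|z\|_{X^r}$.

\subsection{Continuous dependence}
Let $\phi_0^j\to\phi_0$ in $H^s$, and mark the corresponding objects with a
superscript $j$. Then $b^j\to b$ in $L^2\cap L^\infty$. For $|n|\ge10$, the
operator $K_n$ has kernel $i\check q_n(x-y)(\bar g_n(x)g_n(y)-1)$, so
\eqref{generator} shows that
\[
\|A_n^j-A_n\|_{L^2\to L^2}\lesssim_n\|b^j-b\|_{L^\infty}.
\]
For each fixed $n$, it follows that $R_n^j\to R_n$ and $U_n^j(t)\to U_n(t)$ in
operator norm, uniformly for $|t|\le2$. By \eqref{duh2} and Bernstein's
inequality, each individual term of $(\Gamma^jz)_k$ converges in $Z_k$ to the
corresponding term of $(\Gamma z)_k$. The data terms converge in $X$, and
Proposition~\ref{p:source} provides majorants for the other terms which do not
depend on $j$. By dominated convergence,
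\[
\|z^j-z\|_X\le2\|\Gamma^jz-\Gamma z\|_X\to0.
\]
A second application of dominated convergence, in \eqref{ansatz}, gives
$\phi^j\to\phi$ in $C(I;H^s)$.

We also have convergence in $L^2_{loc}$. Given a compact interval, choose
$a\in L^2$ with spectrum in $[-1,1]$ and $|a|\ge1$ on that interval. The
functions $av_n^j$, $|n|\ge1$, have spectra with bounded overlap. Since
$\alpha+2s>\frac12$, Proposition~\ref{p:bilinear}\,d) gives
\[
\Big\|a\sum_{|n|>N}v_n^j\Big\|_{L^2}^2\lesssim_aN^{-1/2}\|z^j\|_X^2,
\]
and the same holds for $v$. The sums over $|n|\le N$ converge in $C(I;L^2)$ as
$j\to\infty$. Hence $\phi\in L^2_{loc}(I\times\R)$, and $\phi^j\to\phi$ in this
space.

\subsection{The equation, uniqueness and higher regularity}
Suppose first that $\phi_0\in H^{s+3}$, so that $z\in X^3$. Note that $s+3>2$.
The series $\sum v_n$ converges in $C(I;H^{s+3})$, and $\sum R_nU_nz_n$ converges
in $C(I;H^{s+2})$ because $\|R_n\|_{L^2\to L^2}\lesssim\jb n$. Thus $z=\Gamma z$
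implies \eqref{system} on $I$, and we may sum \eqref{vk-eq} to see that $\phi$
solves \eqref{BO}. For general data, approximate by data in $H^{s+3}$ and use the
convergence in $C(I;H^s)\cap L^2_{loc}$. This proves part a) of the theorem.

Two real solutions $\phi,\psi\in C(I;H^2)$ satisfy
\[
\frac d{dt}\|\phi-\psi\|_{L^2}^2=\frac12\int\D_x(\phi+\psi)\,(\phi-\psi)^2\,dx,
\]
so uniqueness in this class follows from Gronwall's inequality.

We have already proved persistence of regularity for $s'\le s+3$. For larger
$s'$, apply the result with $s+3$ in place of $s$, on consecutive intervals whose
length depends only on $\|\phi\|_{C(I;H^{s+3})}$. By uniqueness, this gives
persistence on $I$ for $s'\le s+6$. Repeating the argument proves part b).\qed

\end{document}
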